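\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Hin}{H_{\mathrm{in}}}
\newcommand{\Hout}{H_{\mathrm{out}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The Lipschitz Constant of the DNLS Flow]{The Exact Growth Rate of the Lipschitz Constant for the Derivative Nonlinear Schr\"odinger Equation}
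\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which the solution map of the derivative nonlinear Schr\"odinger equation (DNLS) on the line separates nearby data. At every point of $H^{2,2}(\R)$, or of $H^s(\R)$ with $s>1/2$, the Lipschitz constant of the time-$t$ map equals $\exp\{(C_*\mu^{2/3}+o(1))|t|^{1/3}\}$. Here $C_*=3\cdot 2^{-1/3}(2\sqrt3-3)^{1/2}$, and $\mu$ is the largest point mass in the singular inner factor of the reciprocal transmission coefficient. No smallness or spectral condition is imposed. The Lipschitz constant on a bounded set is at most $C\exp(C|t|^{1/3})$, it grows at most polynomially near $H^{2,2}$ data without spectral singularities, and $\mu>0$ occurs for Schwartz data of arbitrarily small mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derivative nonlinear Schr\"odinger equation (DNLS)
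\begin{equation}\label{DNLS}
iu_t+u_{xx}=i(|u|^2u)_x
\end{equation}
is a model for Alfv\'en waves in a magnetized plasma. It is $L^2$-critical and completely integrable \cite{KN}. The gauge transformation
\begin{equation}\label{gauge}
q=u\exp\Big(-i\int_{-\infty}^x|u|^2\,dy\Big)
\end{equation}
takes it to the Gerdjikov--Ivanov equation
\begin{equation}\label{GI}
iq_t+q_{xx}+iq^2\bar q_x+\tfrac12|q|^4q=0 .
\end{equation}
We write $\Phi_t:q_0\mapsto q(t)$ for the solution map of \eqref{GI}, and $H^{2,2}$ for the space of $q\in H^2(\R)$ with $x^2q\in L^2(\R)$.

Liu, Perry and Sulem \cite[Theorem 1.4]{LPS} proved that $\Phi_t$ is defined for all $t$, and is Lipschitz continuous for each fixed $t$, on the open set $U\subset H^{2,2}$ of data with neither eigenvalues nor spectral singularities. A closely related theorem is due to Pelinovsky and Shimabukuro \cite{PS}. Jenkins, Liu, Perry and Sulem \cite{JLPS1} then obtained global well-posedness in all of $H^{2,2}$. It was extended to $H^s$, $s\ge1/2$, by Bahouri and Perelman \cite{BP}, and to $L^2$ by Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an \cite{HKNV}. The solution map is locally Lipschitz in $H^s$ for $s\ge 1/2$ \cite{Takaoka}, and fails to be uniformly continuous on bounded sets for $s<1/2$ \cite{BL}.

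These results leave open how the Lipschitz constant in \cite{LPS} depends on $t$. Iterating the local theory with the uniform Sobolev bounds of \cite{BLP,HKV} gives $Ce^{C|t|}$, and we know of no better bound in the literature for general data. The long-time asymptotics of \cite{JLPS2,LPS2} concern individual solutions and exclude spectral singularities. In this paper we show that the right scale is $\exp(c|t|^{1/3})$, and we compute $c$ for every initial datum.

\subsection{The Lax Pair and the Transmission Coefficient}

Let $\lam=\zeta^2=\xi+ih$, $\sigma=\operatorname{diag}(1,-1)$ and $Q=\left(\begin{smallmatrix}0&q\\ \bar q&0\end{smallmatrix}\right)$. Equation \eqref{GI} is the compatibility condition for $\psi_x=L\psi$, $\psi_t=A\psi$, where
\begin{align*}
L&=-i\big(\lam+\tfrac12|q|^2\big)\sigma+\zeta Q,\\
A&=-i\big(2\lam^2+\lam|q|^2-\tfrac14|q|^4-\im(\bar qq_x)\big)\sigma+2\zeta^3Q+i\zeta\sigma Q_x
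\end{align*}
(see \cite[Appendix A]{LPS}). Put $\theta(t,x)=\lam x+2\lam^2t$. For $\lam$ in the upper half-plane $\C^+$, the Jost solutions are
$$
\psi_-=e^{-i\theta}m_-,\qquad \psi_+=e^{i\theta}m_+,\qquad
\lim_{x\to-\infty}m_-=\binom10,\qquad \lim_{x\to+\infty}m_+=\binom01 .
$$
Their Wronskian $a(\lam)=a[q](\lam)=\det(m_-,m_+)$ is the reciprocal transmission coefficient, called $\breve a$ in \cite{LPS}. It is defined for every $q\in L^2$, analytic in $\C^+$, and conserved by the flow. If $q\in H^{2,2}$, it is bounded and continuous up to $\R$. Its real zeros, the \emph{spectral singularities}, are negative.

\begin{definition}
For $q\in L^2(\R)$ let
$$
\mu(q)=\sup_{\xi<0}\ \liminf_{h\downarrow0}\ h\log\frac1{|a(\xi+ih)|}.
$$
\end{definition}

For $q\in H^{2,2}$, this is the largest $\mu\geq 0$ such that $a$ is divisible in $H^\infty(\C^+)$ by an inner function $\exp(-i\mu/(\lam-\lam_0))$ with $\lam_0\in\R$.

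\subsection{Summary of Results}

Throughout, $\cB$ is either $H^{2,2}$ or $H^s(\R)$ with $s>1/2$. The Lipschitz constant of $\Phi_t$ at $q_0$ is
$$
\Lip_\cB(\Phi_t,q_0)=\limsup_{\|q_1-q_0\|_\cB\to0}\frac{\|\Phi_t(q_1)-\Phi_t(q_0)\|_\cB}{\|q_1-q_0\|_\cB}.
$$
Our main theorem is the following.

\begin{theorem}\label{thm:main}
For every $q_0\in\cB$,
$$
\lim_{t\to\pm\infty}\frac{\log\Lip_\cB(\Phi_t,q_0)}{|t|^{1/3}}=C_*\,\mu(q_0)^{2/3},
\qquad C_*=\frac{3\sqrt{2\sqrt3-3}}{2^{1/3}}=1.622\ldots
$$
\end{theorem}

It is accompanied by estimates which are uniform in the data. We write $\jb t=(1+t^2)^{1/2}$.

\begin{theorem}\label{thm:uniform}
\textup{(i)} For every bounded subset of $\cB$ there is a constant $C$ such that, for all $q_1,q_2$ in that set and all $t\in\R$,
$$
\|\Phi_t(q_1)-\Phi_t(q_2)\|_\cB\le C\exp\big(C|t|^{1/3}\big)\|q_1-q_2\|_\cB .
$$
\textup{(ii)} If $q_0\in H^{2,2}$ has no spectral singularities, then on a neighborhood of $q_0$ in $\cB=H^{2,2}$ the same estimate holds with the constant $C\jb t^C$.
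\end{theorem}

The data in (ii) form an open dense subset of $H^{2,2}$ \cite{JLPS2}, which contains $U$. Nevertheless the exponent $1/3$ in (i) cannot be lowered in any of the spaces $\cB$, because of the next result.

\begin{theorem}\label{thm:example}
There are $q_0\in\cS(\R)$ of arbitrarily small $L^2$ norm with $\mu(q_0)>0$.
\end{theorem}

The map \eqref{gauge} and its inverse are Lipschitz on bounded subsets of $\cB$, and in $H^{2,2}$ the constants are polynomial in the radius. Solutions are bounded in $H^s$ and grow polynomially in $H^{2,2}$ (Section \ref{sec:cauchy}). This gives:

\begin{corollary}
Theorems \ref{thm:main}--\ref{thm:example} also hold for the solution map of \eqref{DNLS}, with $\mu$ evaluated at the gauge transform of the datum.
\end{corollary}

\begin{remark}
We do not treat the endpoint $s=1/2$, where the smoothing estimate \eqref{smoothing} is unavailable. We have not optimized the power of $t$ in Theorem \ref{thm:uniform}(ii).
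\end{remark}

Most of the work concerns the linearized flow. For $t>0$ let
$$
\cL_s(t,q_0)=\sup_{0\le\tau\le t}\|D\Phi_\tau(q_0)\|_{H^s\to H^s}.
$$

\begin{theorem}\label{thm:lin}
Let $s>1/2$ and $q_0\in H^s$.
\begin{itemize}
\item[(a)] $\cL_s(t,q_0)\le C\exp(Ct^{1/3})$, uniformly on bounded subsets of $H^s$.
\item[(b)] $\cL_2(t,\cdot)\le C\jb t^C$ on an $H^{2,2}$-neighborhood of any point of $H^{2,2}$ without spectral singularities.
\item[(c)] $\limsup_{t\to\infty}t^{-1/3}\log\cL_s(t,q_0)\le C_*\mu(q_0)^{2/3}$.
\item[(d)] If $\mu(q_0)>0$, there are $v_1,v_2\in C_c^\infty(\R)$ with
$$
\liminf_{t\to\infty}t^{-1/3}\log\max_{j=1,2}\|D\Phi_t(q_0)v_j\|_2\ge C_*\mu(q_0)^{2/3}.
$$
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:uniform}, given Theorem \ref{thm:lin}]
The symmetry $q(t,x)\mapsto\overline{q(-t,-x)}$ of \eqref{GI} preserves $a$ (see \eqref{reflect}), so we may take $t>0$. In $H^s$ the upper bounds follow from (a)--(c) by integrating $D\Phi_t$ along segments. In $H^{2,2}$ we use in addition Lemma \ref{lem:weight}, the density of $\cS$, and the continuity of $\cL_2(t,\cdot)$.

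If $\mu(q_0)>0$, the lower bound follows from (d). If $\mu(q_0)=0$, it suffices that the Lipschitz constant is bounded below. For $q_0\neq0$ this follows from $\Phi_t(e^{i\alpha}q_0)=e^{i\alpha}\Phi_t(q_0)$ and conservation of mass, and for $q_0=0$ from $D\Phi_t(0)=e^{it\partial_x^2}$.
\end{proof}

We describe the proof of Theorem \ref{thm:lin} along with the plan of the paper. Section \ref{sec:prelim} reduces the upper bounds to an $L^\infty$ estimate. Section \ref{sec:direct} estimates the Jost solutions and the transfer matrix $T$ of the Lax pair between two points of space-time. In Section \ref{sec:lin} we write the Green's function of the linearized equation as an integral, quadratic in $T$, over the vertical line through the stationary phase point. Since $T$ is entire, the zeros of $a$ contribute no residues. At distance $h$ from the stationary point $\log|T|$ is of order at most $th^2+1/h$, and balancing these terms gives $t^{1/3}$. In Section \ref{sec:asym} we pass to subharmonic limits of $t^{-1/3}\log|T|$ and control them by a maximum principle. The constant $C_*$ comes from the height of a saddle point. Section \ref{sec:example} proves Theorem \ref{thm:example}, and Appendix \ref{app} contains an elementary inequality.

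Several ideas come from earlier work. Solving linearized integrable equations by squared eigenfunctions goes back to Kaup \cite{Kaup}. Bilman and Miller \cite{BM} used an entire fundamental solution of the Lax pair to bypass spectral singularities. The phase function \eqref{H} is, up to scaling, the one that Bilman, Ling and Miller \cite{BLM} found in the large-time analysis of the rogue wave of infinite order for the cubic equation. Working only with limits of logarithms is in the spirit of the $n$th root asymptotics of Gonchar and Rakhmanov \cite{GR}. Schwartz potentials with degenerate spectral singularities were constructed for the Zakharov--Shabat problem by Zhou \cite{Zhou}.

A word on notation. We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and set $M=(m_-,m_+)=(m_{jk})$ and $\Psi=(\psi_-,\psi_+)$. The spectral variable is $\lam=\xi+ih$ and its rescalings are $z=X+iY$. We fix $s>1/2$ and put $\gamma=\min(s-\frac12,\frac12)$. In Sections \ref{sec:prelim}--\ref{sec:lin}, unless stated otherwise, constants depend only on $s$ and a bound for $\|q_0\|_{H^s}$.

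\section{Preliminaries}\label{sec:prelim}

\subsection{Some Tools from Potential Theory}

The logarithm of the norm of an analytic vector or matrix is subharmonic. We use two standard facts repeatedly.
\begin{itemize}
\item[(S1)] A sequence of subharmonic functions $f_k$ on a domain, locally bounded above, has a subsequence which either tends to $f\equiv-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ and a.e.\ to a subharmonic function $f$. In both cases $\limsup_k\sup_Kf_k\le\sup_Kf$ for compact $K$ \cite[Theorem 4.1.9]{Hormander}.
\item[(S2)] If a subharmonic function is bounded above a.e.\ by an upper semicontinuous function, then the bound holds everywhere. This follows from the sub-mean value inequality.
\end{itemize}
The next lemma is a simple case of the theorem of Levinson and Domar \cite{Domar}.

\begin{lemma}\label{lem:Lev}
If $f$ is continuous and subharmonic on $|z|\le2$ and $f\le K/|Y|$, then $f\le CK$ on $|z|\le1$, with $C$ absolute.
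\end{lemma}

\begin{proof}
Let $m=\max(2-|z|)f^+(z)>0$ be attained at $z_0$, and let $d=2-|z_0|$. On the disc $|z-z_0|\le d/2$ we have $f\le(2m/d)^{1/2}(K/|Y|)^{1/2}$. Averaging gives $m/d\le C(mK)^{1/2}/d$.
\end{proof}

\subsection{The Cauchy Problem and Its Linearization}\label{sec:cauchy}

By \cite{BP}, \cite[Theorem 1.1]{BLP} and the gauge transformation, \eqref{GI} is globally well-posed in $H^s$, and
\begin{equation}\label{apriori}
\sup_t\|q(t)\|_{H^s}\le C .
\end{equation}
Erdo\u{g}an, G\"urel and Tzirakis \cite[Section 3.2]{EGT} proved the following estimates in Bourgain spaces: for $s>1/2$ there are $\epsilon>0$ and $b<1/2$ with
\begin{equation}\label{smoothing}
\|q^2\bar q_x\|_{X^{s+\epsilon,-b}}\le C\|q\|^3_{X^{s,b}},\qquad
\||q|^4q\|_{X^{s+\epsilon,-b}}\le C\|q\|^5_{X^{s,b}} .
\end{equation}
By polarization and the contraction principle, each ball of $H^s$ therefore has a time $t_0>0$ such that $q_0\mapsto\Phi_t(q_0)-e^{it\partial_x^2}q_0$ is a $C^1$ map, with bounded differential, from the ball to $C([0,t_0];H^{s+\epsilon})$.

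The function $v(t)=D\Phi_t(q_0)v_0$ solves
$$
iv_t+v_{xx}+\cV v=0,\qquad \cV v=iq^2\bar v_x+2iq\bar q_xv+\tfrac32|q|^4v+|q|^2q^2\bar v .
$$
If $q_0$ and $v_0$ are Schwartz functions, then so are $q(t)$ and $v(t)$, by the usual energy estimates.

\begin{lemma}\label{lem:sup}
$\sup_{[0,t]}\|v\|_{H^s}\le2\|v_0\|_{H^s}+C\jb t^C\sup_{[0,t]}\|v\|_\infty$.
\end{lemma}

\begin{proof}
Call the two suprema $S_s$ and $S_\infty$, and let $w(\tau)=v(\tau)-e^{i\tau\partial_x^2}v_0$. Summing over time intervals of length $t_0$ and using \eqref{apriori}, we get $\|w\|_{H^{s+\epsilon}}\le C\jb tS_s$ on $[0,t]$.

Fix $s'\in(\frac12,s)$. Functions in $H^{s'}$ or $W^{1,\infty}$ are multipliers of $H^{-1/2}$, so
$$
\|\cV f\|_{H^{-1/2}}\le C\min(\|f\|_{H^{s'}},\|f\|_{W^{1,\infty}}).
$$
Splitting $v$ smoothly at frequency $K\ge1$ and using Duhamel's formula, we get $\|w\|_{H^{-1/2}}\le C\jb t(K^{s'-s}S_s+KS_\infty)$. Splitting $w$ at frequency $K_1\ge1$ now gives
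$$
S_s\le\|v_0\|_{H^s}+C\jb t\big(K_1^{-\epsilon}S_s+K_1^{s+1/2}(K^{s'-s}S_s+KS_\infty)\big).
$$
Choose first $K_1$ and then $K$ of the form $C\jb t^C$ so that the coefficient of $S_s$ on the right is at most $1/2$.
\end{proof}

\begin{lemma}\label{lem:weight}
For $q_0,v_0\in\cS$ and $t>0$, with $C$ depending on $\|q_0\|_{H^{2,2}}$,
$$
\|q(t)\|_{H^{2,2}}\le C\jb t^2,\qquad \|v(t)\|_{H^{2,2}}\le C\jb t^3\cL_2(t,q_0)\|v_0\|_{H^{2,2}} .
$$
\end{lemma}

\begin{proof}
Integration by parts gives $\|xf_x\|_2^2\le\|x^2f\|_2\|f_{xx}\|_2+\|f\|_2^2$. Combining this with \eqref{apriori} and the identity $\partial_t|q|^2+\partial_x(2\im\bar qq_x+\frac12|q|^4)=0$, we obtain $\frac d{dt}\|x^2q\|_2\le C(1+\|x^2q\|_2)^{1/2}$. This proves the first bound. Every term of $\cV v$ contains an undifferentiated factor $q$ or $\bar q$, so $\|x^2\cV v\|_2\le C\jb t^2\|v\|_{H^2}$. Hence
$$
\frac d{dt}\|x^2v\|_2\le C\|x^2v\|_2^{1/2}\|v\|_{H^2}^{1/2}+C\jb t^2\|v\|_{H^2},
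$$
which proves the second.
\end{proof}

\section{The Direct Scattering Problem}\label{sec:direct}

For a Schwartz solution, let $T(t,x;t',y)$ be the solution of the Lax pair in $(t,x)$ which equals the identity at $(t',y)$. It is entire in $\zeta$, has determinant one, and equals $\Psi(t,x)\Psi(t',y)^{-1}$ when $\lam\in\C^+$ and $a(\lam)\ne0$. For $t=t'$ it involves only $L$, and is defined for $L^2$ potentials.

Each of $Z=L,A,T$ has the symmetries
\begin{equation}\label{sym}
Z(-\zeta)=\sigma Z(\zeta)\sigma,\qquad Z(\bar\zeta)=\sigma_1\overline{Z(\zeta)}\sigma_1,\qquad \sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right).
\end{equation}
Thus $\log|T|$ is a subharmonic function of $\lam\in\C$, invariant under $\lam\mapsto\bar\lam$. Similarly $m_{11}$, $m_{22}$ and $|m_\pm|$ are functions of $\lam$. We have $T\in SU(2)$ for $\lam\le0$ and $T\in SU(1,1)$ for $\lam\ge0$. The normalized Jost solutions of the potential $\overline{q(-x)}$ are
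\begin{equation}\label{reflect}
\binom{m_{22}}{-m_{12}}(-x),\qquad\binom{-m_{21}}{m_{11}}(-x).
\end{equation}

\subsection{Estimates on the Jost Solutions}

For $q\in L^2$ and $h>0$, the Volterra equations for $m_\pm$ are solved by contraction on a half-line where $q$ has small mass, with $m_{11},m_{22}\in L^\infty$ and $m_{12},m_{21}\in L^2\cap L^\infty$. The solutions depend continuously on $q\in L^2$ in these norms. The equation for $m_{21}$ gives
\begin{equation}\label{off}
|m_{21}(x)|\le|\zeta|\int_{-\infty}^xe^{-2h(x-y)}|q(y)m_{11}(y)|\,dy,
\end{equation}
and $m_{12}$ is bounded in the same way in terms of $m_{22}$.

Suppose that $\varphi'=(-i\lam\sigma+D+O)\varphi$, with $D$ diagonal and imaginary and $O$ off-diagonal. Then
\begin{equation}\label{energy}
(|\varphi|^2)'\le2h(|\varphi_1|^2-|\varphi_2|^2)+4|O||\varphi_1||\varphi_2|\le(2h+h^{-1}|O|^2)|\varphi|^2 .
\end{equation}
Apply this with $O=\zeta Q$ outside a large interval, and Gronwall's inequality inside it. For a fixed $q_0$ and bounded $\lam$ we obtain, as $h\downarrow0$ and uniformly in $x,y$,
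\begin{equation}\label{time0}
|T(0,x;0,y)|\le e^{h|x-y|+o(1/h)},\qquad|m_\pm(0,y)|\le e^{o(1/h)} .
\end{equation}

\begin{lemma}\label{lem:Jost}
There is $h_1\ge2$ such that, for all $t,x$,
\begin{itemize}
\item[(i)] $\log|m_\pm|\le C+Ch^{-1}\min(|\lam|,|\lam|^{-2\gamma})$;
\item[(ii)] $|a(\lam)|\ge1/C$ if $h\ge h_1\jb\xi^{-2\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{energy}, $\log|m_\pm|\le C|\lam|/h$. So we may suppose that $|\lam|$ is large; in (ii) this is forced by taking $h_1$ large. Let $Q_1$ be the part of $Q$ with frequencies at most $|\lam|$, and put $S=(2i\zeta)^{-1}\sigma Q_1$. The substitution $\psi=(1+S)\varphi$ replaces $L$ by $-i\lam\sigma+(1+S)^{-1}(O_1+D_1)$, where
$$
O_1=\zeta(Q-Q_1)-S'-\tfrac i2|q|^2\sigma S,\qquad D_1=\zeta QS-\tfrac i2|q|^2\sigma .
$$
Here $S$ and $O_1$ are off-diagonal, $D_1$ is diagonal, and
$$
\|S\|_{L^2\cap L^\infty}\le C|\lam|^{-1/2},\qquad\|O_1\|_2\le C|\lam|^{-\gamma},\qquad\|D_1\|_{L^1\cap L^2}\le C .
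$$
Since $(1+S)^{-1}=(1-S)/(1-S^2)$ with $S^2$ scalar, the diagonal part of $(1+S)^{-1}(O_1+D_1)$ is bounded in $L^1$. We remove it by a diagonal substitution which is bounded together with its inverse. This leaves $\varphi'=(-i\lam\sigma+O)\varphi$, with $O$ off-diagonal and $\|O\|_2\le C|\lam|^{-\gamma}$. Now \eqref{energy} gives (i).

For the solution corresponding to $\psi_-$, the ratio $r=\varphi_2/\varphi_1$ vanishes at $-\infty$ and solves $r'=2i\lam r+O_{21}-O_{12}r^2$. As long as $|r|\le1$, we have $(|r|^2)'\le-2h|r|^2+2|O|^2/h$. If $h\ge4\|O\|_2^2$, it follows that $|r|<1$ on $\R$ and $\|r\|_2\le\|O\|_2/h$. The logarithmic derivative of $e^{i\lam x}\varphi_1$ is $O_{12}r$, which then has $L^1$ norm at most $1/4$. Since $a=\lim_{x\to+\infty}m_{11}$, this proves (ii).
\end{proof}

\begin{remark}\label{rem:Schwartz}
For a fixed Schwartz potential we may take $Q_1=Q$, and then $\|O\|_1\to0$ as $\lam\to\infty$. Hence $M$ and $M^{-1}$ are bounded for large $|\lam|$, uniformly in $x$ and up to the real axis.
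\end{remark}

\subsection{The Function $a$ Near the Real Axis}

For $\lam,w\in\C^+$ let
$$
G(\lam,w)=\frac1{2\im w}\log\Big|\frac{\lam-\bar w}{\lam-w}\Big| ,
$$
and extend $G$ to real $w$ by continuity. It is homogeneous of degree $-1$, and
\begin{equation}\label{G}
\frac h{|\lam-\bar w|^2}\le G(\lam,w)\le\frac h{|\lam-w|^2}.
\end{equation}
We write $G\nu=\int G(\cdot,w)\,d\nu(w)$.

\begin{lemma}\label{lem:rep}
For $q\in L^2$ there are nonnegative measures $\nu_+$ on $(0,\infty)$ and $\nu_-$ on $\overline{\C^+}\setminus\{0\}$ such that
$$
\log|a|=G\nu_+-G\nu_-,\qquad\int|w|^{-1}d(\nu_++\nu_-)\le\tfrac12\|q\|_2^2 .
$$
The restriction of $\nu_-$ to $\{\re w>0\}$ is a sum of at most $\|q\|_2^2/2\pi$ terms $2\im w_j\,\delta_{w_j}$.
\end{lemma}

\begin{proof}
We recall the trace formulas from \cite[Section 2.1]{BP}, where the spectral variable is $-\bar\lam$. For a dense set of Schwartz potentials, $a$ has no real zeros and finitely many simple zeros $\lam_j$. For these potentials $\xi\log|a(\xi)|\ge0$, the representation holds with
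$$
\nu_+=\tfrac1\pi\mathbf 1_{\xi>0}\log|a|\,d\xi,\qquad\nu_-=-\tfrac1\pi\mathbf 1_{\xi<0}\log|a|\,d\xi+\sum_j2\im\lam_j\,\delta_{\lam_j},
$$
and
\begin{equation}\label{trace}
\|q\|_2^2=4\sum_j(\pi-\arg\lam_j)+\frac2\pi\int_\R\frac{\log|a(\xi)|}\xi\,d\xi .
\end{equation}
This gives the lemma for such potentials. In general, approximate in $L^2$ and take weak limits of $|w|^{-1}\nu_\pm$. The map $w\mapsto|w|G(\cdot,w)$ is continuous into $L^1_{\rm loc}(\C^+)$ and vanishes at $0$ and $\infty$, so the representation passes to the limit. The other assertions also survive weak limits.
\end{proof}

Put $g=G\nu_-\ge\log(1/|a|)$. We write $g=g_1+g_2$, where $g_2$ comes from $\{\re w>0\}$. Thus $g_2$ is the sum of a bounded number of Green's functions. By \eqref{G},
\begin{equation}\label{nuplus}
G\nu_+(\lam)\le C\big(1+h^{-1}\max(\xi,0)\big).
\end{equation}

\begin{lemma}\label{lem:mean}
If $0<2r\le h\le h_1$, the mean of $g$ over the disc of radius $r$ about $\lam=\xi+ih$ is at most $C(1+h^{-1}\jb\xi^{-2\gamma})\log(2h/r)$.
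\end{lemma}

\begin{proof}
Each Green's function in $g_2$ has mean at most $C\log(2h/r)$. Let $h'=\max(h,h_1\jb\xi^{-2\gamma})$ and $\lam'=\xi+ih'$. Then $g_1(\lam')\le C$. For $\xi\le1$ this follows from Lemma \ref{lem:Jost}(ii) and \eqref{nuplus}. For $\xi\ge1$ it follows from \eqref{G}, since $|\lam'-w|\ge\max(1,|w|-h_1)$ when $\re w\le0$.

It remains to note that the mean of $G(\cdot,w)$ is at most $C(h'/h)\log(2h/r)\,G(\lam',w)$. If $|w-\lam|\ge h/2$, the mean is $G(\lam,w)$, and the claim follows from \eqref{G}. Otherwise the mean is at most $Ch^{-1}\log(2h/r)$, while $G(\lam',w)\ge1/(Ch')$.
\end{proof}

We next rescale. We have $h\,g(\xi+hz)=\int G(z,(w-\xi)/h)\,d\nu_-(w)$, and the $L^1$ norm of $G(\cdot,w)$ on a compact subset of $\C^+$ is $O(1/(1+|w|))$. By dominated convergence, if $h\to0$ and $\xi\to\lam_0\in\R$, then
\begin{equation}\label{blowup}
h\,g(\xi+hz)-\nu_-(\{\lam_0\})\,G\Big(z,\frac{\lam_0-\xi}h\Big)\longrightarrow0\quad\text{in }L^1_{\rm loc}(\C^+).
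\end{equation}
If instead $|\xi|\to\infty$, then $h\,g(\xi+hz)\to0$ in $L^1_{\rm loc}(\C^+)$ by Lemma \ref{lem:mean}.

The convergence \eqref{blowup} also holds in $L^1$ of the segment $[i,2i]$, and $h\,g(\lam_0+ih)\ge\nu_-(\{\lam_0\})$. Therefore
$$
\mu(q)=\sup_{\lam_0<0}\nu_-(\{\lam_0\}).
$$
For $q\in H^s$ the supremum is finite and attained, since $\nu_-(\{\xi\})\le C\jb\xi^{-2\gamma}$ by Lemma \ref{lem:mean}. There are no atoms of $\nu_-$ on $[0,\infty)$.

The second estimate in \eqref{time0} is in fact uniform in time.

\begin{lemma}\label{lem:o}
For each $q_0\in H^s$, $\ \limsup_{h\downarrow0}\,h\sup_{t,x,\xi}\log|m_\pm(t,x,\xi+ih)|\le0$.
\end{lemma}

\begin{proof}
Take sequences $t_k,x_k,\xi_k$ and $h_k\to0$, with $\xi_k\to\lam_0\in[-\infty,\infty]$. If $\lam_0\in\{0,\pm\infty\}$, apply Lemma \ref{lem:Jost}(i).

Let $-\infty<\lam_0<0$. For Schwartz potentials $|m_\pm|=1$ on the negative axis, so $\log^+|m_\pm|$, extended by zero to $h<0$, is subharmonic near $\lam_0$. By Lemmas \ref{lem:Jost}(i) and \ref{lem:Lev} it is uniformly bounded there. The bound passes to $H^s$ potentials by continuity.

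Let $0<\lam_0<\infty$. For any bounded sequence $\tilde q_k$ in $L^2$, Lemma \ref{lem:rep} shows that the corresponding functions $h_kg(\xi_k+h_kz)$ tend to zero in $L^1_{\rm loc}(\C^+)$. Hence a subsequence of
$$
h_k\log\big|a[\tilde q_k](\xi_k+h_kz)\big|
$$
converges to a \emph{harmonic} function, which lies between $0$ and $C/Y$ by \eqref{nuplus}. For $\tilde q_k=q(t_k)$ the limit is $0$, by \eqref{time0} and the conservation of $a$.

Split $q(t_k)=q_k^-+q_k^+$ into its parts to the left and right of $x_k$. With $M$ evaluated at $(t_k,x_k)$, and $\beta$ real,
$$
a[q_k^-]=m_{11},\qquad a[q_k^+]=m_{22},\qquad a[q_k^-+e^{i\beta}q_k^+]=e^{i\beta}a+(1-e^{i\beta})m_{11}m_{22}.
$$
Take $\beta=e^{-c/h_k}$ with $c>0$, and call the three limits $f_1,f_2,f_3$. Then $f_3=0$ where $f_1+f_2<c$, and $f_3=f_1+f_2-c$ where $f_1+f_2>c$. The first set is open and nonempty, so the harmonic function $f_3$ vanishes identically. Thus $f_1+f_2\le c$ for every $c>0$, and $f_1=f_2=0$. By (S1), and because $x_k$ was arbitrary, $\sup_x|m_{jj}(t_k,x,\xi_k+ih_k)|\le e^{o(1/h_k)}$. The other entries are controlled by \eqref{off}.
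\end{proof}

\subsection{The Transfer Matrix}

Fix $t>0$ and $x$, and write
$$
T_y=T(t,x;0,y),\qquad\xi_0=\frac{y-x}{4t},\qquad\ell_y=\xi_0+i\R,\qquad N=\jb t^{1/3}.
$$
The line $\ell_y$ is oriented upwards. Since $\im\theta(t,x-y)=4th(\xi-\xi_0)$, the formula $T_y=\Psi(t,x)\Psi(0,y)^{-1}$ gives
\begin{equation}\label{T}
|a||T_y|\le e^{4th(\xi-\xi_0)}|m_-(t,x)||m_+(0,y)|+e^{-4th(\xi-\xi_0)}|m_+(t,x)||m_-(0,y)| .
\end{equation}

\begin{lemma}\label{lem:T}
For every $R\geq 1$,
\begin{align}
\log|T_y|&\le C_RN&&\text{if }|\lam-\xi_0|\le R/N,\label{Tdisc}\\
\log|T_y|&\le C+CN\,\frac{\log(2+N|h|)}{1+N|h|}&&\text{if }\lam\in\ell_y.\label{Tline}
\end{align}
\end{lemma}

\begin{proof}
By symmetry take $h>0$. If $h\ge h_1$, then \eqref{T} and Lemma \ref{lem:Jost} give $\log|T_y|\le4th|\xi-\xi_0|+C$. If $0<2r\le h\le h_1$, average the logarithm of \eqref{T} over the disc of radius $r$ about $\lam$. Lemmas \ref{lem:Jost} and \ref{lem:mean} give
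$$
\log|T_y|\le Cth(|\xi-\xi_0|+r)+Ch^{-1}\log(2h/r).
$$
With $r=h/2$ we get $\log|T_y|\le C_R/|h|$ for $|\lam-\xi_0|\le2R/N$, and Lemma \ref{lem:Lev} yields \eqref{Tdisc}. This covers \eqref{Tline} for $h\le1/N$. For $1/N\le h\le h_1$, take $r=\frac12h(Nh)^{-3}$.
\end{proof}

For $q_0\in H^s$ we define $T_y$ by approximation with Schwartz data. The approximants converge in $\C^+$ away from the zeros of $a$, and are locally bounded by \eqref{Tdisc}. By Vitali's theorem they converge to an entire function of $\zeta$, which has all the properties above.

\section{Solution of the Linearized Equation}\label{sec:lin}

In this section we derive an integral formula for $v$ and prove parts (a) and (b) of Theorem \ref{thm:lin}. By density we may take $v_0\in C_c^\infty(\R)$.

\subsection{The Integral Formula}

Let $\dot L$ and $\dot A$ be the derivatives of $L$ and $A$ in the direction $v$, so that
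$$
\dot L=-i\re(\bar qv)\,\sigma+\zeta\begin{pmatrix}0&v\\ \bar v&0\end{pmatrix}.
$$
For $\lam\in\C^+$ with $a(\lam)\ne0$, let $B=\Psi^{-1}\dot L\Psi$. Let $\Pi$ be the projection which keeps only the $(2,1)$ entry of a matrix. Define
\begin{align*}
W(t,x)&=\Psi(t,x)\Big[\int_{-\infty}^x\Pi B(t,y)\,dy-\int_x^\infty(1-\Pi)B(t,y)\,dy\Big]\Psi(t,x)^{-1},\\
E_y^+&=\Psi(t,x)\big[\Pi B(0,y)\big]\Psi(t,x)^{-1},\qquad K_y=T_y\dot L(0,y)T_y^{-1},\qquad E_y^-=E_y^+-K_y .
\end{align*}
Put $E_y=E_y^\pm$ where $\pm(\xi-\xi_0)>0$. When we substitute $\Psi=Me^{-i\theta\sigma}$, every exponential that appears in $W$ or $E_y$ has modulus at most one. Let $\mathfrak m=|a|^{-2}\sup|M|^4$, the supremum being over space at the times $0$ and $t$. Then
\begin{equation}\label{WE}
|E_y|\le C\mathfrak m|\dot L(0,y)|,\qquad
|W|\le C\mathfrak m\min\big(\|\dot L(t)\|_1,\ (1+|\lam|)(1+h^{-1})\|v(t)\|_2\big).
\end{equation}
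For the last bound, note that each term in the diagonal of $B$ contains one of the $L^2$ factors $q,\bar q,m_{12},m_{21}$, and use \eqref{off}.

We extend $W$ and $E_y^\pm$ to $h<0$ by \eqref{sym}. If $Z$ has the first symmetry in \eqref{sym}, let $Z^\natural$ be obtained by dividing its off-diagonal entries by $\zeta$. This is a function of $\lam$, and it is entire if $Z$ is entire in $\zeta$.

\begin{proposition}\label{prop:formula}
Let $\lam_1,\lam_2\in\C^+$ with $a(\lam_j)\ne0$, and let $k(\lam)=(\lam-\lam_1)^{-1}-(\lam-\lam_2)^{-1}$. Then, at the point $(t,x)$,
\begin{equation}\label{formula}
W^\natural(\lam_1)-W^\natural(\lam_2)=\int_\R\Big[E_y^\natural(\lam_1)-E_y^\natural(\lam_2)+\frac1{2\pi i}\int_{\ell_y}K_y^\natural\,k\,d\lam\Big]dy .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Tline}, $K_y^\natural=O(|\lam|^{1/2})$ at infinity on $\ell_y$. So the inner integral converges absolutely, with at most logarithmic singularities in $y$. By dominated convergence it suffices to treat Schwartz $q_0$.

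Linearizing $L_t-A_x+[L,A]=0$ gives $B_t=(\Psi^{-1}\dot A\Psi)_x$. Hence $\Psi^{-1}W\Psi$ has differential $\Psi^{-1}(\dot L\,dx+\dot A\,dt)\Psi$; the boundary terms at $\pm\infty$ vanish by the choice of $\Pi$. Integrate along a path from $(0,y_0)$ to $(t,x)$, with $y_0$ to the right of the support of $v_0$. We find
$$
W(t,x)-\int_\R E_y^+\,dy=\int_{\rm path}T(t,x;t',x')\,(\dot L\,dx'+\dot A\,dt')\,T(t,x;t',x')^{-1}.
$$
Thus $\Omega=W^\natural-\int(E_y^+)^\natural dy$ is entire in $\lam$, and $2\pi i(\Omega(\lam_1)-\Omega(\lam_2))=\oint_{|\lam|=R}\Omega k\,d\lam$ for large $R$.

By \eqref{WE} and Remark \ref{rem:Schwartz}, $W$ and $E_y$ are $O(R^{1/2})$ on this circle, while $k=O(R^{-2})$. Moreover $E_y^+=E_y$ to the right of $\ell_y$, and $E_y^+=E_y+K_y$ to the left. Therefore
$$
\Omega(\lam_1)-\Omega(\lam_2)=-\frac1{2\pi i}\int_\R\int_{|\lam|=R,\ \xi<\xi_0}K_y^\natural\,k\,d\lam\,dy+O(R^{-1/2}).
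$$
Since $K_y^\natural$ is entire, we may deform the arc to its chord on $\ell_y$. The residues at those $\lam_j$ which lie to the left of $\ell_y$ convert $E_y^+(\lam_j)$ into $E_y^-(\lam_j)$. Letting $R\to\infty$ gives \eqref{formula}.
\end{proof}

\subsection{Reconstruction of the Solution}

\begin{lemma}\label{lem:recon}
There is $\kappa_0\ge h_1$ such that, for $\lam=i\kappa$ with $\kappa\ge\kappa_0$,
$$
|W|\le C\kappa^{-1/2}\|v(t)\|_{H^s},\qquad|2\kappa W_{12}^\natural+v(t,x)|\le C\kappa^{-\gamma}\|v(t)\|_{H^s}.
$$
\end{lemma}

\begin{proof}
Normalize $\|v(t)\|_{H^s}=1$. The ratios $r_+=m_{12}/m_{22}$ and $r_-=m_{21}/m_{11}$ solve
$$
(\partial_x-2\kappa)r_+=\zeta q-i|q|^2r_+-\zeta\bar qr_+^2,\qquad(\partial_x+2\kappa)r_-=\zeta\bar q+i|q|^2r_--\zeta qr_-^2 .
$$
For large $\kappa$, the contraction principle gives $\|r_\pm\|_{L^2\cap L^\infty}\le C\kappa^{-1/2}$. Substituting back and using $q\in H^{1/2}$, we get
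\begin{equation}\label{r}
\|\zeta r_++\tfrac i2q\|_2+\|\zeta r_--\tfrac i2\bar q\|_2\le C\kappa^{-1/2}.
\end{equation}
In addition, the logarithmic $x$-derivatives of $m_{11}$ and $m_{22}$ are bounded by $C$.

Let $J=\left(\begin{smallmatrix}1&r_+\\r_-&1\end{smallmatrix}\right)$, $b=J^{-1}\dot LJ$ and $Z=J^{-1}WJ$. Both $b$ and $Z$ have trace zero. We have $b_{12}=\zeta v+O(\kappa^{-1/2})$, $b_{21}=O(\kappa^{1/2})$, and
$$
(1-r_+r_-)b_{11}=\zeta r_-v-\zeta r_+\bar v-i(1+r_+r_-)\re(\bar qv).
$$
By \eqref{r} the leading terms cancel, so $|Z_{11}|\le\|b_{11}\|_1\le C\kappa^{-1/2}$. Since $v$ is H\"older continuous of order $\gamma$,
$$
Z_{12}(x)=-\int_x^\infty e^{-2\kappa(y-x)}\frac{m_{11}(x)m_{22}(y)}{m_{11}(y)m_{22}(x)}\,b_{12}(y)\,dy=-\frac\zeta{2\kappa}\big(v(x)+O(\kappa^{-\gamma})\big).
$$
In the same way $Z_{21}=O(\kappa^{-1/2})$. Finally $W=JZJ^{-1}=Z+O(\kappa^{-1})$.
\end{proof}

Take $\lam_1=i\kappa$ and $\lam_2=2i\kappa$ in the definition of $k$. Let $\Theta(t)\ge1$ be the least constant such that
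\begin{equation}\label{Theta}
\Big|\int_{\ell_y}(K_y^\natural)_{12}\,k\,d\lam\Big|\le\Theta(t)\,|v_0(y)|\log\Big(1+\frac\kappa{|\xi_0|}\Big)
\end{equation}
for all $v_0$, all $x\ne y$ and all $\kappa\ge\kappa_0$. We have
$$
|(K_y^\natural)_{12}|\le C|T_y|^2(1+|\lam|^{-1/2})|v_0(y)| .
$$
Both $\int_{\ell_y}|k||d\lam|$ and $\sup_{|\lam-\xi_0|\le1}|k|$ are at most $C\log(1+\kappa/|\xi_0|)$. Consequently
\begin{equation}\label{ThetaT}
\Theta(t)\le C\sup_{x,y}\sup_{\ell_y}|T_y|^2 .
\end{equation}
In this estimate we may also replace a segment of $\ell_y$ by any path of bounded length, with the same endpoints, which lies in $|\lam-\xi_0|\le1$ and stays away from $0$.

\begin{proposition}\label{prop:Theta}
$\cL_s(t,q_0)\le C\jb t^C\sup_{0<\tau\le t}\Theta(\tau)$.
\end{proposition}

\begin{proof}
The point $i\kappa$ lies to the right of $\ell_y$ exactly when $y<x$. Hence $\int E_y\,dy=T_xW(0,x)T_x^{-1}$ at $\lam=i\kappa$, where $T_x$ means $T_y$ at $y=x$. This matrix is bounded at $i\kappa$, by \eqref{T} and Lemma \ref{lem:Jost}. The logarithm in \eqref{Theta} has norm $C(\kappa t)^{1/2}$ in $L^2(dy)$. So the $(1,2)$ entry of \eqref{formula} and Lemma \ref{lem:recon} give
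$$
\|v(t)\|_\infty\le C\kappa^{-\gamma}\|v(t)\|_{H^s}+C\big(1+\kappa^{3/2}t^{1/2}\Theta(t)\big)\|v_0\|_{H^s}.
$$
Insert this, for all times in $(0,t]$, into Lemma \ref{lem:sup}. The first term is absorbed for a suitable $\kappa=C\jb t^C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}\textup{(a), (b)}]
Part (a) follows from \eqref{Tline}, \eqref{ThetaT} and Proposition \ref{prop:Theta}.

For (b), take $s=2$. Recall from \cite[Sections 3 and 4]{LPS} that $a-1$ is bounded and analytic in $\C^+$, with boundary values in $H^1(\R)$ which depend continuously on $q\in H^{2,2}$. So there are a ball about the given point and $h_0\in(0,1)$ such that $1/C\le|a|\le C$ in the strip $0\le h\le h_0$ for all data in the ball. Constants may now depend on this ball, and it suffices to consider Schwartz data in it.

Fix a point of space-time and put $f=m_{11}m_{22}/a$. The functions $f$ and $m_{jj}$ are analytic and bounded in the strip, and continuous on its closure. On the negative axis and on the lines $h=h_0$ and $h=h_0/2$, they are bounded by $C$. On the positive axis,
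$$
|m_{11}|^2-|m_{21}|^2=|m_{22}|^2-|m_{12}|^2=1 ,
$$
so there $|1-1/f|<1$, $\re f>0$ and $|m_{jj}|\le C|f|$. The maximum principle gives first $\re(f+C_1)\ge1$ in the strip for some $C_1$, and then $|m_{jj}|\le C|f+C_1|$. By the Schwarz--Pick lemma, $|f+C_1|\le C/h$ for $h\le h_0/2$.

Using \eqref{off} when $|\lam|\le1/h$ and Lemma \ref{lem:Jost}(i) otherwise, we get $|m_\pm|\le Ch^{-2}$ for $h\le h_0/2$. Now average the logarithm of \eqref{T} over discs of radius $h_0/(4\jb t)$. This gives $|T_y|\le C\jb t^4$ on the part $|h|\le h_0/4$ of $\ell_y$. On the rest of $\ell_y$, \eqref{Tline} gives $|T_y|\le C\jb t^C$. We conclude as in (a).
\end{proof}

\section{Large-Time Asymptotics of the Transfer Matrix}\label{sec:asym}

In this section we fix $q_0\in H^s$ and prove parts (c) and (d) of Theorem \ref{thm:lin}. We work along sequences $t\to\infty$, $x$, $y$, and pass to subsequences without comment. Let
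$$
c_*=\tfrac32\sqrt{2\sqrt3-3}=1.0218\ldots,\qquad P(z)=Y/|z|^2 .
$$

\subsection{Rescaling Near an Atom}

Let $\lam_0<0$ and $\mu_0=\nu_-(\{\lam_0\})>0$. Put
$$
\eps=\Big(\frac{\mu_0}{4t}\Big)^{1/3},\qquad n=2t\eps^2=\frac{\mu_0}{2\eps},\qquad\text{so that}\qquad2c_*n=C_*\mu_0^{2/3}t^{1/3}.
$$
Introduce $z,p,\eta$ by
$$
\lam=\lam_0+\eps z,\qquad x=-4t\lam_0-6t\eps p,\qquad y=2t\eps\eta .
$$
The line $\ell_y$ becomes $X=X_0$ with $X_0=(3p+\eta)/2$, and
$$
\frac{\im\theta(t,x)}n=\phi_0:=Y(2X-3p),\qquad\frac{\im\theta(t,x-y)}n=\phi:=2Y(X-X_0).
$$
We assume that $X_0$ has a finite limit and that $p,\eta$ have limits in $[-\infty,\infty]$. We use the same letters for the limits. By the \emph{exponent} of a sequence of analytic functions we mean the limit, in the sense of (S1), of $n^{-1}\log|\cdot|$ as a function of $z$.

By \eqref{blowup}, $a$ has exponent $-2P$. By Lemma \ref{lem:o}, the exponents of $m_\pm$ at any points are nonpositive. Those of $m_\pm(0,0)$ are zero. Indeed, for fixed $x_1$, $|m_+(0,0)|$ is comparable to $|m_+(0,x_1)|\ge|a[q_0\mathbf 1_{(x_1,\infty)}]|$. By Lemma \ref{lem:rep} and \eqref{blowup}, the last function has exponent at least $-CP\int_{x_1}^\infty|q_0|^2$, and we let $x_1\to\infty$. The argument for $m_-$ is the same.

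Let $V$ be the exponent of $T_y$. By \eqref{Tdisc} it is subharmonic on $\C$, and $V(\bar z)=V(z)$. In $\C^+$,
\begin{equation}\label{V}
V\le|\phi|+2P,\qquad V\le C_RY\quad\text{for }|z|\le R .
\end{equation}
The first bound comes from \eqref{T}. The second follows by comparison with harmonic measure in a half-disc, because $n^{-1}\log|T_y|$ is locally bounded and vanishes for $\lam<0$.

For vectors $w,w'\in\C^2$ and any matrix $T$, decomposing $w$ along $w'$ and its orthogonal complement gives
\begin{equation}\label{linalg}
|w'||Tw|\le|w||Tw'|+|\det(w,w')||T| .
\end{equation}

\begin{lemma}\label{lem:three}
Let $p$ and $\eta\ge0$ be finite. Write the exponents of $\psi_\pm(t,x)$ as $F_\pm-P$, and that of $T_0$ as $F_0+P$. Then $F_+,F_-,F_0$ are subharmonic in $\C^+$, and:
\begin{itemize}
\item[(i)] each of them is at most the maximum of the other two;
\item[(ii)] $F_\pm\le P\mp\phi_0$, and $F_0\le-P+C_RY$ for $|z|\le R$;
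\item[(iii)] $V\le\max(F_0+P-\eta Y,\ F_+-P+\eta Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds on $F_\pm$ in (i) follow from \eqref{linalg} with $T=T_0$, $w=\psi_\pm(0,0)$ and $w'=\psi_\mp(0,0)$. The bound on $F_0$ is \eqref{T} at $y=0$. Part (ii) follows from Lemma \ref{lem:o} and from \eqref{V} for $T_0$.

For (iii), let $T'=T(0,0;0,y)$, so that $T_y=T_0T'$. Apply \eqref{linalg} with $T=T_0$, $w'=\psi_+(0,0)=T'\psi_+(0,y)$ and $w=T'e$, where $|e|=1$. We obtain
$$
|\psi_+(0,0)||T_y|\le|T'||\psi_+(t,x)|+|\psi_+(0,y)||T_0| .
$$
By \eqref{time0}, the exponents of $T'$ and $\psi_+(0,y)$ are at most $\eta Y$ and $-\eta Y$.
\end{proof}

Property (i) has the following consequence. If $\{j,k,l\}=\{+,-,0\}$ and $H\ge0$, then
\begin{equation}\label{switch}
\max(F_j+H,F_k-H)=\max(F_j+H,F_l-H).
\end{equation}
This identity will take the place of the jump conditions of a Riemann--Hilbert problem.

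\subsection{A Maximum Principle}

Suppose that $p=\cos\alpha$ with $0<\alpha<\pi$. Using principal branches, define
\begin{equation}\label{H}
\begin{aligned}
\Hin&=\im\big[z^{-1}(1-e^{i\alpha}z)^{3/2}(1-e^{-i\alpha}z)^{3/2}\big],&&|z|\le1,\\
\Hout&=\im\big[z^2(1-e^{i\alpha}/z)^{3/2}(1-e^{-i\alpha}/z)^{3/2}\big],&&|z|\ge1.
\end{aligned}
\end{equation}
The brackets are branches of $z^{-1}(z^2-2pz+1)^{3/2}$. Both functions vanish for real $z\ne0$, and
\begin{equation}\label{Hasym}
\Hin=-P+O(|z|)\quad(z\to0),\qquad\Hout=\phi_0+O(|z|^{-1})\quad(z\to\infty).
\end{equation}
Three curves issue from $e^{i\alpha}$.
\begin{itemize}
\item On the \emph{right arc} $z=e^{i\beta}$, $0<\beta<\alpha$,
$$\Hin=\Hout=(2\cos\beta-2p)^{3/2}\sin(\beta/2)>0,$$
and $\Hout$ is the harmonic continuation of $\Hin$.
\item On the \emph{left arc} $z=e^{i\beta}$, $\alpha<\beta<\pi$,
$$\Hin=-\Hout=(2p-2\cos\beta)^{3/2}\cos(\beta/2)>0,$$
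and $-\Hout$ is the harmonic continuation of $\Hin$.
\item On the \emph{segment} $z=re^{i\alpha}$, $0<r<1$,
\begin{equation}\label{segment}
\Hin=r^{-1}(1-r)^{3/2}\im\big[e^{-i\alpha}(1-re^{2i\alpha})^{3/2}\big]<0 .
\end{equation}
To see the sign, we may assume $\alpha\le\pi/2$ by symmetry. Then $\arg(1-re^{2i\alpha})\in[\alpha-\frac\pi2,0]$, so the bracket has argument in $(-\pi,0)$.
\end{itemize}
The segment divides the upper half of the unit disc into a right and a left sector.

\begin{proposition}\label{prop:max}
If $|p|<1$, then $F_0\le\Hin$ in the upper half of the unit disc, and $F_+\le-\Hin$ in the right sector. For $|z|>1$ we have $F_\pm\le\mp\Hout$ and $F_0\le|\Hout|$.
\end{proposition}

\begin{proof}
Define
$$
F=\begin{cases}
\max(F_++\Hout,\ F_--\Hout)&\text{for }|z|>1,\\
\max(F_++\Hin,\ F_0-\Hin)&\text{in the right sector},\\
\max(F_-+\Hin,\ F_0-\Hin)&\text{in the left sector}.
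\end{cases}
$$
Near each of the three curves, the two adjacent formulas agree, by \eqref{switch} and the signs found above. So $F$ is subharmonic in $\C^+\setminus\{e^{i\alpha}\}$. It is bounded above near $e^{i\alpha}$, which is therefore removable. By Lemma \ref{lem:three}(ii) and \eqref{Hasym}, $\limsup F\le0$ at every real point, including $0$, and at infinity. Hence $F\le0$. The remaining assertions follow from Lemma \ref{lem:three}(i) and (S2).
\end{proof}

The following elementary fact is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:calc}
For every $\alpha$, $P+\Hin\le c_*$ on the segment. For $\alpha=\pi/2$, equality holds at $z_*=i(3/4)^{1/4}$.
\end{lemma}

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm:lin}\textup{(c)}]
By Proposition \ref{prop:Theta}, it suffices to show that $\log\Theta(t)\le(C_*\mu(q_0)^{2/3}+o(1))t^{1/3}$. We use \eqref{ThetaT} along an arbitrary sequence $(t,x,y)$ with $t\to\infty$ and $\xi_0\to\lam_0\in[-\infty,\infty]$. By \eqref{Tline}, on the part $|h|\ge Rt^{-1/3}$ of $\ell_y$ we have
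\begin{equation}\label{tail}
t^{-1/3}\log|T_y|\le CR^{-1}\log R+o(1),\qquad R\ge2 .
\end{equation}
As $R$ is arbitrary, only a rescaled bounded part of $\ell_y$ matters.

Suppose first that $\lam_0$ is not an atom of $\nu_-$, or that $t^{1/3}|\xi_0-\lam_0|\to\infty$. Put $\lam=\xi_0+t^{-1/3}z$. By \eqref{blowup} and the sentence after it, $t^{-1/3}g\to0$. By \eqref{Tdisc}, \eqref{T}, Lemma \ref{lem:o} and (S2), the limit of $t^{-1/3}\log|T_y|$ is at most $4|XY|$ on $\C$. So $\sup_{\ell_y}\log|T_y|=o(t^{1/3})$ by (S1).

Otherwise we are in the setting of the preceding subsections. We assume $y\ge0$; for $y\le0$ the argument is the same with $+$ and $-$ interchanged and $z$ replaced by $-\bar z$. It suffices to prove the following claim.

\smallskip
\emph{For $c>c_*$ and all large $R$, there is a piecewise smooth path from $X_0-iR$ to $X_0+iR$ on which $V<c$.}
\smallskip

Indeed, $V<c$ then holds on a compact neighborhood of the path, and (S1) gives $|T_y|^2\le e^{2cn}$ there for large $t$. We deform $\ell_y$ to a small translate of the path and let $c\downarrow c_*$. The claim is proved in four cases. In the first three the vertical segment works.

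\medskip
\textbf{(1) The case $|X_0|\ge1$.} By \eqref{V}, $V\le2|P|\le1/|X_0|\le1$ on $X=X_0$.

\medskip
\textbf{(2) The case $\eta=\infty$.} Apply \eqref{linalg} with $T=T(0,y;0,0)$, $w=\psi_-(0,0)$ and $w'=\psi_+(0,0)$. With \eqref{time0} this gives
$$
|m_+(0,0)||m_-(0,y)|\le e^{o(n)}\big(e^{-2hy}+|a|\big).
$$
So $m_-(0,y)$ has exponent at most $-2P$. Let $f\le0$ be the exponent of $m_-(t,x)$. From $\psi_-(t,x)=T_y\psi_-(0,y)$ and \eqref{V} we get $f+2P\le V-\phi\le C_RY$ for $|z|\le R$. Also $f+2P\le2P\to0$ at infinity. By the maximum principle $f\le-2P$. Now \eqref{T} gives $V\le|\phi|$, which vanishes on $X=X_0$.

\medskip
In the remaining cases $\eta$ is finite and $|X_0|<1$. Then $p$ is finite and $p<2/3$.

\medskip
\textbf{(3) The case $p\le-1$.} Let $H=\phi_0-P=Y(2X-3p-|z|^{-2})$. It is positive where $X\ge-1$ and $|z|>1$. By \eqref{switch}, the function
$$
F=\begin{cases}\max(F_++H,\ F_0-H),&X\ge-1,\\ \max(F_++H,\ F_--H),&X\le-1,\end{cases}
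$$
is subharmonic in $\C^+$, and the second formula is valid for all $|z|>1$. By Lemma \ref{lem:three}(ii), $F\le2P$ for $|z|>1$, and $\limsup F\le0$ on $\R$. Hence $F\le0$. Lemma \ref{lem:three}(iii) gives $V\le|\phi|$ for $X>-1$.

\medskip
\textbf{(4) The case $|p|<1$.} Let $\mathcal D\subset\C^+$ be the union of $\{|z|>1\}$, the right arc and the right sector. Let $H$ be the harmonic function on $\mathcal D$ formed by $\Hout$ and $\Hin$, and put
$$
\Lambda=P+H-\eta Y .
$$
This function is continuous on $\overline{\mathcal D}$. It vanishes at real boundary points, is at most $1$ on the left arc, and is at most $c_*$ on the segment by Lemma \ref{lem:calc}. Choose a regular value $c'\in(c_*,c)$ of $\Lambda$. Then $\{\Lambda=c'\}$ is a smooth one-dimensional manifold which does not meet $\partial\mathcal D$. At its points with $|z|\ge1$ we have $H>0$, since $P\le1<c'$. By Proposition \ref{prop:max}, $F_0\le H$ and $F_+\le-H$ on the whole level set. Lemma \ref{lem:three}(iii) therefore gives $V\le|\Lambda|=c'$ there.

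On the semicircle $z=X_0+Re^{i\beta}$, $0\le\beta\le\pi$, we have $\Lambda=R^2\sin2\beta+O(1/R)$ in the $C^1$ norm. For large $R$, the level set thus crosses the semicircle transversally at exactly two points, one near $X_0+R$ and one near $X_0+iR$. Its part in the half-disc is a compact one-manifold with these two boundary points, so it contains an arc joining them. Extend the arc along the semicircle to $X_0+R$ and to $X_0+iR$. On the added pieces $V\le c'+O(1/R)$ by \eqref{V}. This path together with its complex conjugate proves the claim.
\end{proof}

\subsection{The Lower Bound}

We must rule out cancellation in \eqref{formula} at the saddle point $z_*$. We do this by comparing the Cauchy integrals on the two sides of the contour.

\begin{proof}[Proof of Theorem \ref{thm:lin}\textup{(d)}]
Choose $\lam_0$ with $\mu_0=\mu(q_0)$, and take $x=-4t\lam_0$, so that $p=0$.

\medskip
\textbf{(1) Choice of the perturbations.} Let $v_1=\chi$ and $v_2=i\chi$, where $0\le\chi\in C_c^\infty$ has integral one and small support about $0$. For $v_0=v_j$,
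$$
\int K_y\,dy=T_0Z_jT_0^{-1},\qquad Z_j=\int T(0,0;0,y)\,\dot L(0,y)\,T(0,0;0,y)^{-1}dy .
$$
At $\lam_0$ the matrices $Z_j$ lie in $\mathfrak{su}(2)$, and their $(1,2)$ entries are close to $\zeta$ and $i\zeta$. They are therefore linearly independent over $\R$, and so have no common eigenvector. By compactness, $\max_j|\det(w,Z_jw)|\ge|w|^2/C$ for $w\in\C^2$ and $\lam$ near $\lam_0$. Taking $w=\psi_+(0,0)$ and using $\det T_0=1$, we get
$$
\max_j|T_0Z_jT_0^{-1}|\ge\frac{|\psi_+(0,0)|^2}{C|\psi_+(t,x)|^2}.
$$
Let $\omega_j$ be the exponent of $T_0Z_jT_0^{-1}$. Proposition \ref{prop:max} gives
\begin{equation}\label{omega}
\max_j\omega_j\ge2(P+\Hin)\quad\text{a.e.\ in the right sector}.
\end{equation}
It also gives $\omega_j\le2(P+\Hin)$ near $z_*$. The function $P+\Hin$ is even in $X$, and on the segment it is maximal at $z_*$. So $z_*$ is a critical point, and
\begin{equation}\label{saddle}
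\omega_j\le2c_*+C|z-z_*|^2\quad\text{near }z_* .
\end{equation}

\medskip
\textbf{(2) Two entire functions.} Suppose that (d) fails. Then there is $c\in(0,c_*)$ such that, along a sequence $t\to\infty$, $\|v(t)\|_2\le e^{2cn}$ for both $v_0=v_1$ and $v_0=v_2$. Fix $j$, take $\lam_2=i\kappa_0$, and regard
$$
\frac1{2\pi i}\int_\R\int_{\ell_y}K_y^\natural\,k\,d\lam\,dy
$$
as a function of $\lam_1=\lam_0+\eps z$. Call it $\cC_+$ to the right of all the lines $\ell_y$ with $y\in\operatorname{supp}\chi$, and $\cC_-$ to their left. In the variable $z$ these lines tend to the imaginary axis. Deforming them shows that $\cC_\pm$ extend to entire functions, that $n^{-1}\log|\cC_\pm|$ is locally bounded above (by Lemma \ref{lem:T}), and that
\begin{equation}\label{jump}
\cC_--\cC_+=(T_0Z_jT_0^{-1})^\natural .
\end{equation}
Write the exponents of $\cC_\pm$ as $2c_*+w_\pm$.

On the imaginary axis the exponent of $T_0$ is at most $c_*$. For $0\le Y<1$ this follows from \eqref{V}, Proposition \ref{prop:max} and Lemma \ref{lem:calc}. For $Y\ge1$ it holds because $\Hout(iY)=0$ and $P\le1$. For bounded $y$ and $\lam$, $|T_y|$ is comparable to $|T_0|$. With (S1) and \eqref{tail} we get $\sup_{\ell_y}|T_y|\le e^{(c_*+o(1))n}$, uniformly for $y\in\operatorname{supp}\chi$. Hence
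$$
w_\pm\le0\quad\text{for }\pm X>0 .
$$
On the other hand, \eqref{formula} expresses $\cC_\pm$ through $W$ and $E_y$. By \eqref{WE}, Lemmas \ref{lem:Jost} and \ref{lem:o}, and our hypothesis on $v(t)$,
$$
w_\pm\le4P-2(c_*-c)\quad\text{for }\pm X>0,\ Y>0 .
$$
The right side is negative for large $Y$. By the strong maximum principle, $w_\pm<0$ throughout $\pm X>0$.

\medskip
\textbf{(3) The contradiction.} Compare $w_+$ with the harmonic measure of a small disc in the half-plane $X>0$. This gives $\delta>0$ such that $w_+\le-\delta X$ near $z_*$ for $X>0$. For $X<0$, \eqref{jump} and \eqref{saddle} give
$$
w_+\le\max(w_-,\,\omega_j-2c_*)\le C|z-z_*|^2 .
$$
Averaging over a circle of small radius $r$ about $z_*$, we find $w_+(z_*)\le-\delta r/\pi+Cr^2<0$. In the same way $w_-(z_*)<0$.

By upper semicontinuity and \eqref{jump}, $\omega_j\le2c_*-\delta'$ near $z_*$ for some $\delta'>0$ and both $j$. This contradicts \eqref{omega}, since $P+\Hin=c_*$ at $z_*$.
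\end{proof}

\section{Schwartz Class Data with a Positive Rate}\label{sec:example}

We prove Theorem \ref{thm:example} by joining two half-line potentials with prescribed reflection coefficients.

We use the inverse scattering theorem of \cite[Theorem 1.8 and Sections 5 and 6]{LPS}, whose Schwartz class version is attributed there to Lee. If $\rho\in\cS(\R)$ and $\inf(1-\xi|\rho(\xi)|^2)>0$, then $\rho$ is the reflection coefficient of a potential $q\in\cS\cap U$. This potential is
$$
q(x)=-\frac1\pi\int e^{-2i\xi x}\rho\,\tilde\nu\,d\xi,\qquad\tilde\nu=1-C^-\big[\xi\bar\rho e^{2i\xi x}\,C^+(\tilde\nu\rho e^{-2i\xi x})\big],
$$
where $C^\pm$ are the Cauchy projectors and the solution $\tilde\nu\in1+L^2$ is unique.

Suppose that $\rho=\bar f$ with $f$ bounded and analytic in $\C^+$. For $x\ge0$ we then have $\tilde\nu=1$ and $q(x)=0$. The definition of $\rho$ in \cite{LPS} becomes
\begin{equation}\label{half}
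m_-(0)=a[q]\binom1{-\zeta f},
\end{equation}
first for real $\lam$ and then, by analyticity, in $\C^+$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\chi$ be smooth, zero on $(-\infty,\frac12]$ and one on $[1,\infty)$. For $w\in\C^+$ put
$$
\omega(w)=\int_0^\infty\chi(\tau)(1+\tau^{-1/2})e^{i\tau w}\,d\tau=\frac iw+\sqrt\pi\,(-iw)^{-1/2}+\text{(an entire function)}.
$$
Integration by parts shows that $\omega$ and its derivatives decay rapidly at infinity in $\overline{\C^+}$. Near $0$,
$$
\re\omega\ge\frac{\im w}{|w|^2}+|w|^{-1/2}-C,
$$
so $e^{-\omega}$ is smooth on $\overline{\C^+}$. For small $\delta>0$ define
$$
f_1(\lam)=1-\exp\Big(-\omega\Big(\frac{\lam+1}\delta\Big)\Big),\qquad f_2(\lam)=-\frac{f_1(\lam)}\lam\cdot\frac{f_1(\lam)-f_1(0)}{1-f_1(0)} .
$$
Both functions are bounded and analytic in $\C^+$, and Schwartz on $\R$. As $\delta\to0$, both $\|f_j\|_2$ and $\sup_{\xi\ge0}\xi|f_j(\xi)|^2$ tend to zero.

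Let $q_j$ be the potential with reflection coefficient $\bar f_j$. It is supported in $(-\infty,0]$. Since $|a[q_j]|^{-2}=1-\xi|f_j|^2$ on $\R$, formula \eqref{trace} gives $\|q_j\|_2\le C\|f_j\|_2\to0$.

Put $q_0(x)=q_1(x)+\overline{q_2(-x)}\in\cS$. Computing the Wronskian at $x=0$ from \eqref{half} and \eqref{reflect}, we get
$$
a[q_0]=a[q_1]\,a[q_2]\,(1+\lam f_1f_2).
$$
The last factor is a polynomial in $f_1$ which vanishes at $f_1=1$. Hence $|a[q_0]|\le C|1-f_1|$. In particular $|a[q_0](-1+ih)|\le Ce^{-\delta/h}$ for small $h$, so $\mu(q_0)\ge\delta$.
\end{proof}

\appendix

\section{The Height of the Saddle Point}\label{app}

We prove Lemma \ref{lem:calc}. Let $\beta(\tau)=(1-\tau^3)^2/(1-\tau^2)$ for $0<\tau<1$. Its derivative has the sign of $1-2\tau-2\tau^2$. So $\beta$ increases up to $\tau_*=(\sqrt3-1)/2$ and decreases afterwards, and
$$
\beta(\tau_*)=\tfrac94(2\sqrt3-3)=c_*^2 .
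$$
Write $S(r,\alpha)=(P+\Hin)(re^{i\alpha})$. For $\alpha=\pi/2$,
$$
S(r,\pi/2)=\frac{1-(1-r^2)^{3/2}}r=\beta\big(\sqrt{1-r^2}\big)^{1/2}\le c_*,
$$
with equality at $r^2=1-\tau_*^2=\sqrt3/2$.

For general $\alpha$, expand $(1-w)^{3/2}=1-\frac32w+\sum_{k\ge2}c_kw^k$. Here $c_2=\frac38$, $c_3=\frac1{16}$ and $c_{k+1}/c_k=(2k-3)/(2k+2)$. Thus $c_k>0$, and $(2k-1)^2c_k$ is decreasing. With $d=(1-r)^{3/2}$, formula \eqref{segment} gives
\begin{equation}\label{series}
rS(r,\alpha)=\big[1-d(1+\tfrac32r)\big]\sin\alpha+d\sum_{k\ge2}c_kr^k\sin(2k-1)\alpha .
\end{equation}
The bracket is nonnegative, since $d\le e^{-3r/2}$.

Let $r\le3/4$. Replacing every sine in \eqref{series} by $1$ gives $rS\le(1-d)^2$. Hence
$$
S\le\beta(\sqrt{1-r})\le\beta(\tfrac12)=\tfrac{49}{48}=1.0208\ldots<c_* .
$$

Let $r\ge3/4$. From $1-\cos m\vartheta\le m^2(1-\cos\vartheta)$ we get
$$
\big|\sin(2k-1)\alpha-\sin(2k-1)\tfrac\pi2\big|\le(2k-1)^2(1-\sin\alpha).
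$$
Therefore
$$
rS(r,\tfrac\pi2)-rS(r,\alpha)\ge(1-\sin\alpha)\Big[1-d\big(1+\tfrac32r+\tfrac{27}8r^2\big)-\tfrac{25}{16}r^3\sqrt{1-r}\Big].
$$
The function $d(1+\frac32r+\frac{27}8r^2)$ decreases on $[\frac34,1]$ and is less than $0.51$ at $r=\frac34$. The function $r^3\sqrt{1-r}$ is maximal at $r=\frac67$, where it is less than $\frac14$. So the last bracket is positive, and $S(r,\alpha)\le S(r,\pi/2)\le c_*$. \qed

\begin{thebibliography}{99}

\bibitem{BLP} H. Bahouri, T. M. Leslie and G. Perelman, \emph{$H^s$ bounds for the derivative nonlinear Schr\"odinger equation}, arXiv:2107.12297.

\bibitem{BP} H. Bahouri and G. Perelman, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation}, Invent. Math. \textbf{229} (2022); arXiv:2012.01923.

\bibitem{BL} H. A. Biagioni and F. Linares, \emph{Ill-posedness for the derivative Schr\"odinger and generalized Benjamin--Ono equations}, Trans. Amer. Math. Soc. \textbf{353} (2001).

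\bibitem{BLM} D. Bilman, L. Ling and P. D. Miller, \emph{Extreme superposition: rogue waves of infinite order and the Painlev\'e-III hierarchy}, Duke Math. J. \textbf{169} (2020); arXiv:1806.00545.

\bibitem{BM} D. Bilman and P. D. Miller, \emph{A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation}, Comm. Pure Appl. Math. \textbf{72} (2019); arXiv:1710.06568.

\bibitem{Domar} Y. Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. \textbf{3} (1957).

\bibitem{EGT} M. B. Erdo\u{g}an, T. B. G\"urel and N. Tzirakis, \emph{The derivative nonlinear Schr\"odinger equation on the half line}, Ann. Inst. H. Poincar\'e C \textbf{35} (2018); arXiv:1706.06898.

\bibitem{GR} A. A. Gonchar and E. A. Rakhmanov, \emph{Equilibrium distributions and degree of rational approximation of analytic functions}, Mat. Sb. \textbf{134} (1987).

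\bibitem{HKNV} B. Harrop-Griffiths, R. Killip, M. Ntekoume and M. Vi\c{s}an, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$}, arXiv:2204.12548.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c{s}an, \emph{Large-data equicontinuity for the derivative NLS}, arXiv:2106.13333.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{JLPS1} R. Jenkins, J. Liu, P. Perry and C. Sulem, \emph{Global existence for the derivative nonlinear Schr\"odinger equation with arbitrary spectral singularities}, Anal. PDE \textbf{13} (2020); arXiv:1804.01506.

\bibitem{JLPS2} R. Jenkins, J. Liu, P. Perry and C. Sulem, \emph{Global well-posedness and soliton resolution for the derivative nonlinear Schr\"odinger equation}, arXiv:1706.06252.

\bibitem{Kaup} D. J. Kaup, \emph{Closure of the squared Zakharov--Shabat eigenstates}, J. Math. Anal. Appl. \textbf{54} (1976).

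\bibitem{KN} D. J. Kaup and A. C. Newell, \emph{An exact solution for a derivative nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{19} (1978).

\bibitem{LPS} J. Liu, P. A. Perry and C. Sulem, \emph{Global existence for the derivative nonlinear Schr\"odinger equation by the method of inverse scattering}, Comm. Partial Differential Equations \textbf{41} (2016); arXiv:1511.01173.

\bibitem{LPS2} J. Liu, P. A. Perry and C. Sulem, \emph{Long-time behavior of solutions to the derivative nonlinear Schr\"odinger equation for soliton-free initial data}, arXiv:1608.07659.

\bibitem{PS} D. E. Pelinovsky and Y. Shimabukuro, \emph{Existence of global solutions to the derivative NLS equation with the inverse scattering transform method}, arXiv:1602.02118.

\bibitem{Takaoka} H. Takaoka, \emph{Well-posedness for the one-dimensional nonlinear Schr\"odinger equation with the derivative nonlinearity}, Adv. Differential Equations \textbf{4} (1999).

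\bibitem{Zhou} X. Zhou, \emph{Direct and inverse scattering transforms with arbitrary spectral singularities}, Comm. Pure Appl. Math. \textbf{42} (1989).

\end{thebibliography}

\end{document}
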